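# Fractality, bang time, and Hubble law without spherical symmetry

Claude

*Autonomous unpublished manuscript*

## The Lemaître-Tolman-Bondi shell as an exact bound at every scale

**Abstract.** In a Lemaître-Tolman-Bondi (LTB) model the density and velocity laws around one centre fix the bang time. A fractal has no single centre. We prove that the LTB relation survives as an inequality for periodic Newtonian irrotational dust of any shape and any amplitude, with any $\Lambda\ge0$. At each scale we define a mean Hubble ratio and an effective density around a typical mass point. The time for which the flow has been regular cannot exceed the age of the LTB shell with these two values, and this bound is optimal. For a simultaneous bang it gives a minimum deflection from the Hubble law and a minimum zero-velocity scale. For a linear Hubble law it gives a minimum delay of the last singularity. Pressure, rotation and stream crossing add one explicit term.

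## 1. Introduction

The LTB models (Lemaître 1933; Tolman 1934; Bondi 1947) describe spherical dust by three related functions: 1) the density, 2) the velocity and 3) the bang time. Gromov et al. (1999, hereafter GBST; see also Gromov et al. 2001) applied them to the Hubble-de Vaucouleurs paradox, the presence of a linear Hubble law inside a fractal galaxy distribution. For fractal dimension $D=2$ and $\Lambda=0$ they calculated the deflection from the Hubble law caused by a simultaneous bang. They also showed that a linear law requires a non-simultaneous bang.

Three lines of work bear on these results. The first keeps spherical symmetry. It includes LTB models with general boundary data (Krasiński & Hellaby 2004), local flows with dark energy (Baryshev et al. 2001; Carreres et al. 2026), arbitrary radial profiles (Marra 2026) and fractal profiles (Cosmai et al. 2019; Pastén & Cárdenas 2022). To apply such models to a fractal, one must assume that each galaxy may be treated as an LTB centre.

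The second line drops the symmetry and follows one fluid element. Raychaudhuri (1955) showed that shear shortens its history, and Bertschinger & Jain (1994) showed that spherical collapse is the slowest. These are the results closest to ours. They bound the velocity divergence at a point by a quantity which grows only as $\rho^{1/2}$. When the mass occupies little volume, as in a fractal, their volume average therefore misses the attraction of that mass.

The third line uses averages. Baryshev et al. (1998) treated the paradox in linear theory. The exact volume-averaged equations contain a backreaction term of indefinite sign (Buchert & Ehlers 1997; Buchert et al. 2026), although the density-independent bound $Ht\le1$ survives for $\Lambda=0$ (Räsänen 2006). Hosoya et al. (2004) introduced the relative entropy of the density as a measure of inhomogeneity. Brenier et al. (2003) proved that the present density determines the past potential flow uniquely.

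The present paper finds an averaging for which the backreaction can be bounded at every finite scale. Both conclusions of GBST then follow quantitatively, with no symmetry, no assumed density profile and any $\Lambda\ge0$. To our knowledge no such bound was known. The price is that we work in the Newtonian limit, in which spherical shells still obey exactly the LTB equation.

In Sect. 2 we describe the models. In Sect. 3 we derive the age criterion, Eq. (20), and show that it is optimal. In Sect. 4 we apply it to fractals with simultaneous and non-simultaneous bang time.

## 2. The LTB shell and flows without symmetry

### 2.1. The age of a shell

Consider an LTB shell with expansion rate $h$ and mean interior density $\rho_*$. Put $\mu=4\pi G\rho_*/3$ and $F=\ln\rho_*$. Let $y(s)$ be its radius at look-back time $s$, in units of its current radius. Then

$$y''=-\frac{\mu}{y^2}+\frac\Lambda3y,\qquad y(0)=1,\quad y'(0)=-h, \tag{1}$$

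$$y'^2=f(y)\equiv h^2+2\mu\Big(\frac1y-1\Big)+\frac\Lambda3(y^2-1). \tag{2}$$

The *age* $T(h,\rho_*)\in(0,\infty]$ is the value of $s$ at which $y$ reaches zero. For $\Lambda=0$, $h\ge0$ and $B=h^2/2\mu<1$ it is the function used by GBST:

$$T=\frac{\Psi(B)}{\sqrt{2\mu}},\qquad \Psi(B)=\frac{\arcsin\sqrt{1-B}-\sqrt{B(1-B)}}{(1-B)^{3/2}}. \tag{3}$$

We need three properties of $T$.

**1)** If $T$ is finite, then for $s$ close to $T$

$$T=s+\int_0^{y(s)}f^{-1/2}\,dy .$$

This formula persists for nearby data, so $T$ is smooth on the open set where it is finite. Near data with $T=\infty$, continuous dependence of solutions gives $T\to\infty$. Thus $T$ is continuous with values in $(0,\infty]$.

The function $z=-\partial y/\partial h$ obeys $z''=(2\mu/y^3+\Lambda/3)z$ with $z(0)=0$, $z'(0)=1$. It is therefore positive and increasing. We have

$$T_h=-z(s)\,f(y(s))^{-1/2}-h\int_0^{y(s)}f^{-3/2}\,dy .$$

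As $s\to T$ the first term is negative and at least of order $y^{1/2}$ in size, while the second is $O(y^{5/2})$. Hence $T_h<0$.

Similarly, $-\partial y/\partial\mu$ obeys the same equation with source $y^{-2}$ and zero initial data, so it is positive. Since $\partial f/\partial\mu>0$ for $y<1$, we also have $T_F<0$.

**2)** Along the motion of a shell, $\dot h=-h^2-\mu+\Lambda/3$ and $\dot F=-3h$, while the age grows at unit rate. So

$$T_h\,(-h^2-\mu+\Lambda/3)-3h\,T_F=1. \tag{4}$$

**3)** If $h\le-\sqrt{2\mu}$, then $y$ starts to increase and $f>0$ for $y\ge1$, so $T=\infty$. For large positive $h$, Eq. (2) gives $T\le(h^2-\Lambda/3)^{-1/2}\to0$.

Let the Friedmann background be born at $t=0$, with scale factor $a(t)$, Hubble parameter $H(t)$ and density $\bar\rho(t)$. Then $T(H,\bar\rho)=t$. The index 0 marks the present epoch, and $a_0=1$. By properties 1) and 3), the equation

$$T\big(H_{\rm LTB}(\Delta),\,\Delta\bar\rho_0\big)=t_0 \tag{5}$$

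defines a strictly decreasing function $H_{\rm LTB}(\Delta)$ with $H_{\rm LTB}(1)=H_0$. This is the LTB velocity law for a simultaneous bang.

### 2.2. The flow

In physical coordinates, let matter of density $\rho\ge0$ move with mean velocity $\mathbf v$. Let $\mathbf V=\nabla S$ be a freely falling potential flow in its gravitational field:

$$\partial_t\rho+\nabla\!\cdot(\rho\mathbf v)=0,\qquad \nabla^2\Phi=4\pi G\rho-\Lambda,\qquad \partial_tS+\tfrac12|\mathbf V|^2+\Phi=0 . \tag{6}$$

We assume Eqs. (6) for $t_1\le t\le t_0$, where $t_1>0$, with smooth $\rho$, $\mathbf v$ and $\Phi$. The fields

$$\rho,\qquad \mathbf u=\mathbf v-H\mathbf x,\qquad S-\tfrac12H|\mathbf x|^2,\qquad \Phi+\tfrac12(\ddot a/a)|\mathbf x|^2$$

are periodic in a co-moving cubic cell. Its size is arbitrary and enters none of the bounds. The volume mean over the cell is $\langle\cdot\rangle$, and $\langle\rho\rangle=\bar\rho$.

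We treat two cases together.

A) *Dust.* Here $S$ is smooth and $\mathbf v=\mathbf V$. This is irrotational dust without intersecting layers, as in the LTB models.

B) *General matter.* Here $\mathbf v$ is arbitrary, so the matter may have pressure, rotation or several streams, and $\mathbf V$ describes test particles. We only require that $S$ be locally Lipschitz, that its equation hold almost everywhere, and that $\mathbf V-H\mathbf x$ be continuous in time in mean square over the cell. Thus $\mathbf V$ may jump across surfaces.

### 2.3. The velocity and density laws

Choose a point $\mathbf X$ in the cell with probability proportional to mass. Let $\mathbf n$ be an independent standard Gaussian vector, and put $\mathbf Z=\mathbf X+R\mathbf n$. We write $E$ for the mean over both. For any field, $g_R(\mathbf x)$ denotes the mean of $g(\mathbf x+R\mathbf n)$ over $\mathbf n$. Modulo the cell, $\mathbf Z$ has probability density proportional to $\rho_R$.

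Let $\mathcal V(r)$ be the mean of $\mathbf e\cdot[\mathbf V(\mathbf X+r\mathbf e)-\mathbf v(\mathbf X)]$ over $\mathbf X$ and unit vectors $\mathbf e$. This is the velocity-distance relation averaged over all galaxies taken as centres. With $P(x)={\rm Prob}(|\mathbf n|>x)$, the *Hubble ratio* at scale $R$ is

$$h(R)=\frac{\int_0^\infty\mathcal V(r)P(r/R)\,dr}{\int_0^\infty rP(r/R)\,dr}=\frac{2Q}{3R^2},\qquad Q=E[S(\mathbf Z)-S(\mathbf X)]. \tag{7}$$

The second form holds because $\mathcal V$ is the $r$-derivative of the mean of $S(\mathbf X+r\mathbf e)$, and the denominator is $3R^2/2$. So $h(R)$ is a weighted mean of $\mathcal V(r)/r$ over distances of order $R$. A linear Hubble law gives $h=H$.

The *effective density* at scale $R$ is defined by

$$F=\ln\rho_*(R)=E\ln\rho_R(\mathbf Z)=\frac{\langle\rho_R\ln\rho_R\rangle}{\bar\rho},\qquad \Delta(R)=\frac{\rho_*(R)}{\bar\rho}. \tag{8}$$

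Here $\bar\rho\ln\Delta$ is the entropy per unit volume of Hosoya et al. (2004), applied to the smoothed field. By Jensen's inequality $\Delta(R)>1$ unless $\rho$ is uniform.

Finally, the slip between the matter and the free flow is measured by

$$\sigma^2(t)=E|\mathbf v(\mathbf X)-\mathbf V(\mathbf X)|^2,\qquad \Sigma(t)=\int_{t_1}^t\sigma^2\,dt' . \tag{9}$$

For dust $\Sigma=0$.

## 3. The LTB age as an upper bound

### 3.1. Equations for the averaged quantities

Introduce the vectors

$$\mathbf w=\frac{\mathbf V(\mathbf Z)-\mathbf v(\mathbf X)}R,\qquad \bar{\mathbf n}=E[\mathbf n\,|\,\mathbf Z]=-R\,\nabla\ln\rho_R(\mathbf Z),\qquad \mathbf m=\mathbf n-\bar{\mathbf n}.$$

The expression for $\bar{\mathbf n}$ follows from Gaussian integration by parts. By construction $\mathbf m$ is orthogonal in the mean to every periodic function of $\mathbf Z$. In particular,

$$D_1\equiv E|\mathbf m|^2=E\,\mathbf m\cdot\mathbf n=3-E|\bar{\mathbf n}|^2\le3. \tag{10}$$

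We now differentiate $F$ and $Q$ with respect to $R$ and $t$. Time derivatives are taken at fixed physical $R$.

Since $\partial_R\rho_R=R\nabla^2\rho_R$, integration by parts gives de Bruijn's identity (Stam 1959):

$$R\,\partial_RF=-E|\bar{\mathbf n}|^2=D_1-3. \tag{11}$$

Thus $D_1$ is the information dimension of the matter at scale $R$.

The time derivative of $F$ has two parts. Uniform expansion dilutes the density and decreases the co-moving window $R/a$. It contributes $-3H-HR\,\partial_RF=-HD_1$. Peculiar motion changes $\rho_R$ at the rate $-\nabla\cdot(\rho\mathbf u)_R$. It contributes

$$\frac{\langle(\rho\mathbf u)_R\cdot\nabla\ln\rho_R\rangle}{\bar\rho}=-\frac{E\,\bar{\mathbf n}\cdot\mathbf u(\mathbf X)}R=\frac{E\,\mathbf m\cdot\mathbf u(\mathbf X)}R ,$$

where the last step uses the independence of $\mathbf n$ and $\mathbf X$. Now $R\mathbf w=HR\mathbf n+\mathbf U(\mathbf Z)-\mathbf u(\mathbf X)$, where $\mathbf U=\mathbf V-H\mathbf x$ is periodic, and $E\,\mathbf m\cdot\mathbf U(\mathbf Z)=0$. The two parts therefore add up to

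$$\partial_tF=-E\,\mathbf m\cdot\mathbf w . \tag{12}$$

From the definition of $Q$, and $E\,\mathbf n\cdot\mathbf v(\mathbf X)=0$,

$$\partial_RQ=R\,E\,\mathbf n\cdot\mathbf w . \tag{13}$$

Next, $Q$ is the mass-weighted mean of the periodic function $S_R-S$. The continuity equation gives $\partial_tQ=E[(\partial_t+\mathbf v\cdot\nabla)(S_R-S)(\mathbf X)]$. Inserting the equation for $S$ and completing two squares, we obtain

$$\partial_tQ=-\tfrac12R^2E|\mathbf w|^2+\tfrac12\sigma^2-E[(\Phi_R-\Phi)(\mathbf X)]. \tag{14}$$

For dust this is the monotonicity calculation of Lasry & Lions (2007), applied to a flow and its translates. The right-hand sides of Eqs. (13) and (14) are continuous in case B as well, so $Q$ is continuously differentiable.

It remains to estimate the gravitational term. Since $\partial_s\Phi_s=s\nabla^2\Phi_s$, Poisson's equation gives

$$E[(\Phi_R-\Phi)(\mathbf X)]=\int_0^R s\,\big[4\pi G\,E\rho_s(\mathbf X)-\Lambda\big]\,ds .$$

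Let $\hat\rho_{\mathbf k}$ be the Fourier coefficients of $\rho$. For $s\le R$,

$$E\rho_s(\mathbf X)=\frac1{\bar\rho}\sum_{\mathbf k}|\hat\rho_{\mathbf k}|^2e^{-k^2s^2/2}\ \ge\ \frac1{\bar\rho}\sum_{\mathbf k}|\hat\rho_{\mathbf k}|^2e^{-k^2R^2}=E\rho_R(\mathbf Z)\ \ge\ \rho_*(R).$$

The last step is Jensen's inequality. With $\mu=4\pi G\rho_*(R)/3$ we conclude that

$$\partial_tQ\le-\tfrac12R^2\big(E|\mathbf w|^2+3\mu-\Lambda\big)+\tfrac12\sigma^2 . \tag{15}$$

### 3.2. Elimination of the unknown velocities

Equations (11)–(15) do not close, because $\mathbf w$ is unknown. We remove it by letting the window $R$ change at a suitable rate.

Fix a constant $\eta>0$, and put

$$\tilde h=\frac{2Q-\Sigma(t)-\eta}{3R^2},\qquad \mathcal T(R,t)=T(\tilde h,\rho_*).$$

Equations (13) and (15) become

$$R\,\partial_R\tilde h=\tfrac23E\,\mathbf n\cdot\mathbf w-2\tilde h,\qquad \partial_t\tilde h\le-\tfrac13E|\mathbf w|^2-\mu+\tfrac13\Lambda . \tag{16}$$

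At any point where $\mathcal T$ is finite, define

$$\kappa=T_F/T_h,\qquad \lambda=\tilde h+\tfrac32\kappa,\qquad L=\partial_t+\lambda R\,\partial_R .$$

Subtracting Eq. (4) from $L\mathcal T=T_hL\tilde h+T_FLF$ gives

$$L\mathcal T-1=T_h\,\mathcal B,\qquad \mathcal B=L\tilde h+\tilde h^2+\mu-\tfrac13\Lambda+\kappa\,(LF+3\tilde h). \tag{17}$$

The quantity $\mathcal B$ plays the role of the backreaction. Put $\mathbf c=\lambda\mathbf n-\tfrac32\kappa\mathbf m$. From Eqs. (11), (12) and (16),

$$\mathcal B\le-\tfrac13E|\mathbf w|^2+\tfrac23E\,\mathbf c\cdot\mathbf w-2\lambda\tilde h+\tilde h^2+\kappa\lambda(D_1-3)+3\kappa\tilde h .$$

By Eq. (10), $\tfrac13E|\mathbf c|^2=\lambda^2-\kappa\lambda D_1+\tfrac34\kappa^2D_1$. Completing the square gives

$$\mathcal B\le-\tfrac13E|\mathbf w-\mathbf c|^2+(\lambda-\tilde h)^2-3\kappa(\lambda-\tilde h)+\tfrac34\kappa^2D_1 .$$

Since $\lambda-\tilde h=\tfrac32\kappa$, this reads

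$$\mathcal B\le-\tfrac13E|\mathbf w-\mathbf c|^2-\tfrac34\kappa^2\,(3-D_1)\le0 . \tag{18}$$

As $T_h<0$, it follows that

$$\partial_t\mathcal T+\lambda R\,\partial_R\mathcal T\ge1 . \tag{19}$$

### 3.3. The age criterion

We first examine the two ends of the range of scales. The following limits are uniform for $t_1\le t\le t_0$.

As $R\to0$, the Lipschitz property gives $Q=O(R)$, so $\tilde h\to-\infty$ because $\eta>0$. Meanwhile $\rho_*\le\max\rho$. By property 3), $\mathcal T=\infty$ for all $R$ up to some $R_\eta>0$.

As $R\to\infty$, we have $\tilde h\to H$ and $\rho_*\to\bar\rho$, so $\mathcal T\to t$.

Fix $0<\varepsilon<1$. The function $\mathcal T-(1-\varepsilon)t$ attains a finite minimum on the compact set $[R_\eta,\infty]\times[t_1,t_0]$. Suppose that this happens at a time $t>t_1$. It cannot happen at $R=R_\eta$, where the function is infinite. Nor can it happen at $R=\infty$, where the function equals $\varepsilon t$ and is smaller at earlier times. At an interior scale we would have $\partial_R\mathcal T=0$ and $\partial_t\mathcal T\le1-\varepsilon$, contrary to Eq. (19).

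The minimum therefore lies at $t=t_1$, where $\mathcal T>0$. Hence $\mathcal T(R,t_0)\ge(1-\varepsilon)(t_0-t_1)$ for all $R$. Letting $\varepsilon$ and $\eta$ tend to zero gives our main result.

**Age criterion.** *If the flow of Sect. 2.2 exists for $t_1\le t\le t_0$, then at the present epoch, for every $R>0$,*

$$\boxed{\ t_0-t_1\ \le\ T\Big(h(R)-\frac{\Sigma(t_0)}{3R^2},\ \rho_*(R)\Big).\ } \tag{20}$$

*In particular, dust cannot have been regular for longer than the age of the LTB shell with expansion rate $h(R)$ and mean density $\rho_*(R)$.*

### 3.4. The criterion is optimal

Fix $R>0$, $\Delta>1$ and $0\le t_B<t_0$. We construct dust flows, regular for $t_B<t\le t_0$, for which $\Delta(R)$ approaches $\Delta$ and $T(h(R),\rho_*(R))$ approaches $t_0-t_B$. They are Swiss-cheese models in the manner of Einstein & Straus (1945).

Let $\alpha(t;b,c)$ solve

$$\ddot\alpha=-\frac{4\pi G\bar\rho_0}{3\alpha^2}+\frac\Lambda3\alpha,\qquad \alpha(b)=0,\quad\alpha(t_0)=c .$$

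By properties 1) and 3) this solution exists, is unique, and depends smoothly on $(b,c)$ for $t>b$. Also $\alpha(t;0,1)=a(t)$. The force increases with $\alpha$, so the difference of two solutions cannot have a negative interior minimum. Hence $\alpha$ is non-increasing in $b$ and non-decreasing in $c$.

Fill all but a fraction $\varepsilon$ of the cell with finitely many disjoint balls. Choose a smooth non-decreasing function $\chi$ which vanishes on $[0,1-\varepsilon]$, equals 1 near 1, and has $\chi'\le2/\varepsilon$. In a ball of co-moving radius $q_b$, give the shell enclosing mass $4\pi\bar\rho_0q^3/3$ the radius

$$r=q\,\alpha(t;b,c),\qquad b=(1-\chi)\,t_B,\qquad c=\chi+(1-\chi)\,\Delta^{-1/3},$$

where $\chi=\chi(q/q_b)$. Then $\partial r/\partial q\ge\alpha>0$ for $t>t_B$, so the layers do not intersect. Each ball joins the background smoothly and, by Newton's theorem, does not disturb its exterior. This is an exact flow of type A.

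At $t_0$ all but a fraction $O(\varepsilon)$ of the mass lies in uniform cores of density $\Delta\bar\rho_0$ and age $t_0-t_B$. In the transition layers, with $\beta=\dot\alpha/\alpha$ and primes denoting $d/dq$,

$$\rho=\frac{\bar\rho_0}{c^2(c+qc')},\qquad \nabla\cdot\mathbf V=3\beta+\frac{qc\,\beta'}{c+qc'} .$$

Since $\beta$ is a smooth function of $\chi$, we have $|\beta'|\le{\rm const}\cdot c'$. So the divergence is bounded independently of $\varepsilon$, and $|\ln(\rho/\bar\rho_0)|=O(\ln(1/\varepsilon))$. Consequently $E\ln\rho(\mathbf X)$ and $\tfrac13E\,\nabla\cdot\mathbf V(\mathbf X)$ tend to their core values as $\varepsilon\to0$.

At fixed $\varepsilon$, these two means are the limits of $F$ and $h$ when the ratio of $R$ to the cell size tends to zero. Equations (6) are invariant under a dilation of all lengths, so this limit can be taken at the given $R$. Thus the age in Eq. (20) cannot be replaced by any smaller continuous function in the range $\Delta>1$, $T\le t_0$.

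## 4. Application to a fractal density distribution

### 4.1. The fractal law with many centres

By Eq. (11), a distribution of constant information dimension $D$ has $\rho_*\propto R^{D-3}$. This law can be inserted directly into Eq. (20).

GBST specify instead the density seen from each galaxy. Let $\Gamma(s)=\exp E\ln\rho_s(\mathbf X)$ be its geometric mean in a Gaussian window of width $s$. Since $\rho_R$ and $\rho_s$ have the same mean, Gibbs' inequality gives $\langle\rho_R\ln\rho_R\rangle\ge\langle\rho_R\ln\rho_s\rangle$, that is, $F\ge E\ln\rho_s(\mathbf X+R\mathbf n)$.

The function $\ln\rho_s+|\mathbf x|^2/2s^2$ is convex, being the logarithm of the Laplace transform of a positive measure. Averaging it over $\mathbf n$ gives

$$\rho_*(R)\ge\Gamma(s)\,e^{-3R^2/2s^2}\qquad\text{for all } s>0. \tag{21}$$

Outside the galactic core, the $D=2$ profile of GBST is $\bar\rho\,(1+r_0/r)$, with $r_0=Al_0$ in their notation. Its Gaussian mean is $\bar\rho\,(1+\sqrt{2/\pi}\,r_0/s)$. If $\Gamma(s)$ is at least this large at $s=\sqrt3R$, then

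$$\Delta(R)\ge e^{-1/2}\Big(1+\sqrt{\frac2{3\pi}}\,\frac{r_0}R\Big). \tag{22}$$

The geometric mean cannot be replaced by the arithmetic one, which is given by the correlation function. To see this, take $t_B=0$ in Sect. 3.4 and let the balls fill only a fraction $p=\Delta^{-3/4}$ of the cell. Then $h$ approaches $(1-p)H_0+pH_{\rm LTB}(\Delta)$. By property 3), $|H_{\rm LTB}|=O(\Delta^{1/2})$, so this tends to $H_0$ as $\Delta\to\infty$. Yet the arithmetic mean contrast grows like $p\Delta\to\infty$.

### 4.2. Simultaneous bang time

We call the bang simultaneous if the flow exists for all $0<t\le t_0$. No assumption on its early behaviour is needed. Letting $t_1\to0$ in Eq. (20) and using Eq. (5), we find

$$h(R)\ \le\ H_{\rm LTB}\big(\Delta(R)\big)+\frac1{3R^2}\int_0^{t_0}\sigma^2dt . \tag{23}$$

For inhomogeneous dust, therefore, $h(R)<H_0$ at every scale, and the deficit is at least that of the LTB shell with contrast $\Delta(R)$. No arrangement of sheets, filaments or tidal fields can reduce it.

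To locate the zero-velocity scale, let $\Omega_0$ and $\Omega_\Lambda$ be the present density parameters. For $h\ge0$ and $y\le1$, Eq. (2) gives $f\ge(1/y-1)(2\mu-2\Lambda/3)$. Integrating, we obtain for $\Omega_0\Delta>2\Omega_\Lambda$

$$T\le\frac{\pi}{2H_0\sqrt{\Omega_0\Delta-2\Omega_\Lambda}}\qquad(h\ge0). \tag{24}$$

It follows that $H_{\rm LTB}(\Delta)<0$ whenever

$$\Delta>\Delta_{ZV}\equiv\frac1{\Omega_0}\Big(\frac{\pi^2}{4H_0^2t_0^2}+2\Omega_\Lambda\Big). \tag{25}$$

So, wherever Eq. (22) holds, dust must on average fall towards its mass points ($h<0$) at all scales

$$R<R_{ZV}\equiv\sqrt{\frac2{3\pi}}\;\frac{r_0}{e^{1/2}\Delta_{ZV}-1}. \tag{26}$$

Table 1 evaluates these formulas. The single-centre radii of GBST are $0.0061r_0$, $0.053r_0$ and $0.34r_0$ for $\Omega_0=0.01$, $0.1$ and $0.99$. Our guaranteed scales follow the same trend and are about six times smaller. Note that $R$ is a Gaussian width rather than the radius of a sphere, and that Eq. (22) is only a lower bound.

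For general matter, Eq. (23) gives the cost of keeping the Hubble law. If $h(R)\ge H_0$, then

$$\frac1{t_0}\int_0^{t_0}\sigma^2dt\ \ge\ \frac{3R^2}{t_0}\,\big[H_0-H_{\rm LTB}(\Delta(R))\big]. \tag{27}$$

At the scales of Eq. (26), in all the models of Table 1, the r.m.s. slip over cosmic time must then exceed $\sqrt3\,H_0R$. This is larger than the Hubble velocity at that scale.

### 4.3. Non-simultaneous bang time

Now let dust satisfy $h(R)\ge H_0$ at just one scale. The velocity field may otherwise be arbitrarily irregular. By Eq. (20), every interval $[t_1,t_0]$ of regular motion obeys

$$t_1\ \ge\ t_0-T\big(H_0,\Delta(R)\bar\rho_0\big). \tag{28}$$

The right-hand side is positive unless the density is uniform. Traced backwards, the flow must therefore become singular before reaching the background bang. In an LTB model this singularity is a delayed bang or an intersection of layers. By Sect. 3.4 no larger delay can be deduced from $h(R)$ and $\Delta(R)$ by a continuous bound.

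For $\Omega_0=1$ and $\Lambda=0$, Eq. (3) gives

$$\frac{t_1}{t_0}\ge1-\frac32\,\Delta^{-1/2}\,\Psi(1/\Delta).$$

The delay is thus at least 14% of the age of the universe for $\Delta(R)=2$, and at least 29% for $\Delta(R)=4$.

For a fractal of any dimension $D<3$, even $h(R)\ge0$ is restrictive. By Eq. (24), the regular past then lasts at most a time of order $R^{(3-D)/2}$ as $R$ decreases within the fractal range.

## 5. Discussion and conclusions

We have shown that the LTB relation between density, velocity and bang time is the extremal case of an inequality which needs no symmetry. It holds at each finite scale and for any amplitude of the inhomogeneities. This gives an exact meaning to the proposal of Bonnor (1972) and GBST that every galaxy be treated as an LTB centre. With the averages (7) and (8), the LTB shell gives the fastest possible expansion and the longest possible regular past.

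The result has four limitations.

1. It is Newtonian and refers to a fixed cosmic time, so it applies well inside the Hubble radius.
2. The density is that of all matter, and velocities are averaged uniformly over directions rather than over pairs of galaxies.
3. The optimal examples have $D_1\approx3$ at the chosen scale. We do not claim that the constants of Table 1 are optimal for a prescribed fractal profile.
4. On small virialized scales the slip term may dominate Eq. (23), which then gives little information.

Within these limits, Eq. (20) restricts the solutions of the Hubble-de Vaucouleurs paradox. A nearly linear mean Hubble law at a scale where galaxies are strongly clustered requires 1) a small difference $H_0-H_{\rm LTB}(\Delta)$, as with a very low cosmic density or dominant smooth dark matter, or 2) a late singularity, as in Eq. (28), or 3) large departures from potential free fall, as in Eq. (27). A cosmological constant acts only through the function $T$. Abandoning spherical symmetry provides no further solution.

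**Table 1.** Threshold contrast and guaranteed infall scale for $D=2$, from Eqs. (25) and (26).

| $\Omega_0$ | $\Omega_\Lambda$ | $H_0t_0$ | $\Delta_{ZV}$ | $R_{ZV}/r_0$ |
|---|---|---|---|---|
| 0.01 | 0 | 0.980 | 257 | 0.00109 |
| 0.1 | 0 | 0.898 | 30.6 | 0.00932 |
| 0.3 | 0.7 | 0.964 | 13.5 | 0.0216 |
| 1 | 0 | 0.667 | 5.55 | 0.0565 |
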